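\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PE}{\mathscr{P}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\HP}{\mathcal{HP}}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\title[Half-plane structures and a convex function]{Quadratic differentials, half-plane structures, and a convex function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gupta and Wolf parametrized the quadratic differentials on a pointed Riemann surface that have a pole of order $k+2$ and whose flat surface consists of $k$ half-planes. Their proof constructs harmonic maps of infinite energy. We give a shorter proof, in which the differential is the minimum of a strictly convex function on the finite-dimensional affine space of differentials with a given principal part. By Serre duality, the vanishing of the first variation produces the height function of the half-planes. The same argument, applied on the sphere, produces the model maps.
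\end{abstract}

\maketitle

\section{Introduction}

A quadratic differential gives a Riemann surface a singular-flat metric, and one can ask which flat surfaces of a simple shape occur in a given conformal class. For a double pole the shape is a half-infinite cylinder with its boundary glued up, and Strebel proved that each circumference occurs exactly once \cite[Theorem 23.5]{Str}. Gupta and Wolf \cite{GW1} found the analogue for a pole of higher order, where half-planes take the place of the cylinder. The purpose of this paper is to give a simpler proof of their theorem.

Let $\Sigma$ be a closed Riemann surface and $p\in\Sigma$. A \emph{half-plane differential} of order $k\geq1$ is a quadratic differential whose only pole is at $p$, of order $k+2$, and whose critical graph is connected and cuts $\Sigma\setminus p$ into $k$ Euclidean half-planes. We number these cyclically. Let $X_k$ be the union of $k$ rays, or \emph{prongs}, issuing from a vertex $O$. The \emph{collapsing map} $\Sigma\setminus p\to X_k$ sends a point at height $y$ in the $j$th half-plane to the point at distance $y$ along the $j$th prong. A \emph{$k$-planar end} is a punctured disk glued from $k$ half-planes. Once it is uniformized, its collapsing map becomes a \emph{model map} $\D^*\to X_k$ (see \S3).

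\begin{thm}[Gupta--Wolf]\label{main}
Suppose that $\Sigma$ has genus at least one. Fix $k\geq1$ and a chart $U\cong\D$ centered at $p$. The edge-lengths of the spine identify the space $\PE(k)$ of $k$-planar ends with $\R^k$. Together with an angle of rotation, they identify the space $\M(k)$ of model maps with $\R^k\times S^1$. Consider the following spaces.
\begin{itemize}
\item \textnormal{(Complex-analytic)} The space $\HP_k(\Sigma,p)$ of half-plane differentials of order $k$.
\item \textnormal{(Synthetic-geometric)} The space $\mathcal P_k(\Sigma,p)$ of singular-flat structures on the Riemann surface $\Sigma\setminus p$ that are glued from $k$ half-planes by an interval exchange, with no cone angle $\pi$.
\item \textnormal{(Geometric-analytic)} The space $\mathcal H_k(\Sigma,p)$ of harmonic maps $\Sigma\setminus p\to X_k$ that stay at bounded distance from some model map on $U\setminus p$.
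\end{itemize}
Passing to the flat metric, then to the collapsing map, and then to minus the Hopf differential gives homeomorphisms
\[
\HP_k(\Sigma,p)\to\mathcal P_k(\Sigma,p)\to\mathcal H_k(\Sigma,p)\to\HP_k(\Sigma,p)
\]
whose composite is the identity. Every model map is at bounded distance from the collapsing map of exactly one half-plane differential, and this correspondence is a homeomorphism
\[
\Psi_U:\HP_k(\Sigma,p)\to\M(k)\cong\R^k\times S^1 .
\]
\end{thm}

\textit{Remark.} We have made two conventions precise, because the statement in the arXiv version of \cite{GW1} fails without them.

(i) The numbering of the half-planes is part of the data. We also determine the space of unnumbered differentials (\S\ref{forget}). It is $\R^k\times S^1$ for odd $k$, but it is non-orientable for even $k$.

(ii) Harmonicity is tested on the universal cover (Definition \ref{harm}), as it is in \cite{Wol} and \cite{GW2}. It cannot be tested in $X_k$ itself. Along an edge with the same half-plane on both sides, a collapsing map is a fold $|y|$ into one prong. Indeed, for $k=1$ a harmonic map in the naive sense is a non-negative harmonic function on $\Sigma\setminus p$, hence a constant.

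\medskip

Both the differentials on $\Sigma$ and the model maps will come from one statement.

\begin{thm}\label{var}
Let $E$ be a non-empty finite subset of a closed Riemann surface $S$, with at least two points if $S$ is the sphere. At each point of $E$ prescribe a principal part of order at least three with real period, as in Definition \ref{data}. Then exactly one half-plane differential has these principal parts. It is the unique minimum of the strictly convex function \eqref{F} on the affine space of all differentials with these principal parts, and it depends continuously on them.
\end{thm}

Here is the idea. If $q$ is a half-plane differential, equal to $d\zeta^2$ on each half-plane, then the vector fields $(\bar\zeta-\zeta)\,\partial_\zeta$ fit together to a vector field $v$ with
\[
\db v=\bar q/|q| .
\]
The right side is the gradient of the area $\int|q|$. So $q$ is a critical point of the area, suitably renormalized, and this function of $q$ is convex. Conversely, at a critical point Serre duality provides such a $v$, and $\frac12|v\sqrt q|$ turns out to be the height above the critical graph. It vanishes at every zero of $q$ simply because $\sqrt q$ does. Thus the connectedness of the critical graph needs no separate argument, and multiple zeros need no special treatment.

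\medskip

\textit{Example.} On $\C^*$ let $\zeta=-a(z+z^{-1})+ir\log z$, with $a>0$ and $r\in\R$. The differentials having the principal parts of $d\zeta^2$ at $0$ and $\infty$ form the complex line $d\zeta^2+c\,dz^2/z^2$. For $|r|\leq2a$ the zeros of $d\zeta$ lie on the unit circle, where $\Im\zeta=0$, and the minimum is at $c=0$. For $|r|>2a$ the two zeros are at different heights, and the minimum lies elsewhere.

\medskip

Half-plane differentials with prescribed order and residue were first constructed by Gupta \cite{Gup}. The proof of Theorem \ref{main} in \cite{GW1} solves harmonic map problems on a compact exhaustion. It needs energy estimates for a partially free boundary problem on symmetric annuli, and a topological argument to control the critical graphs. In \cite{GW2} that method is extended to arbitrary measured foliations, and the result there includes the existence and uniqueness in Theorem \ref{var} when $S\setminus E$ is hyperbolic. We use no result from these papers. We do take from \cite{GW1} the notions of planar end and model map, and the maximum principle argument of \S\ref{unique}.

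The closest precedent for our method is the work of Eynard and Oukassi \cite{EO}. They minimize a regularized area over an affine space of plane algebraic curves to obtain a Boutroux curve, that is, one whose periods all lie on a fixed real line. Minimal-area properties of Strebel differentials are older; see \cite{Str} and \cite{Zwi}. It is also classical that a Beltrami differential which annihilates quadratic differentials is $\db$ of a vector field; see \cite{Ahl}. What we add is the particular renormalization \eqref{F}, and the observation that this vector field yields the height function.

\medskip

\textbf{Outline of the paper.} Section 2 collects background and introduces height functions and local data. Section 3 describes planar ends and model maps. Theorem \ref{var} is proved in \S4, which is the core of the paper, and Theorem \ref{main} is deduced in \S5.

\section{Preliminaries}

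\subsection{Quadratic differentials}\label{setting}

Let $(S,E)$ be as in Theorem \ref{var}, let $g$ be the genus of $S$, and put $S^*=S\setminus E$. Each $p\in E$ comes with a coordinate $z$ and an integer $k=k_p\geq1$. We consider quadratic differentials $q$ that are holomorphic on $S^*$ and have a pole of order $k_p+2$ at each $p$. Such a $q$ has $4g-4+\sum(k_p+2)>0$ zeros. We shall use twice that a bounded subharmonic function on $S^*$ is constant, since it extends subharmonically to $S$.

A \emph{natural coordinate} is a local solution $\zeta$ of $d\zeta^2=q$, and \emph{trajectories} are the curves on which $\Im\zeta$ is constant. The \emph{critical graph} $G$ is the union of the zeros and the trajectories issuing from them. At a pole where $q\sim cz^{-k-2}dz^2$, the \emph{horizontal directions} are the $k$ angles $\theta$ with $ce^{-ik\theta}>0$. We need the following case of the classical structure theorem (\cite[Theorem 3.5]{Jen}, \cite[\S\S7, 10, 11]{Str}).

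\begin{thm}\label{traj}
If $\overline G$ has empty interior, then $G$ has finitely many edges and is closed in $S^*$. Its complement is a finite union of Euclidean half-planes, strips and cylinders of finite height, foliated by horizontal lines and bounded by $G$. The half-planes correspond bijectively to the sectors between consecutive horizontal directions at the poles. Each contains the end of the radius that bisects its sector.
\end{thm}

We also need Serre duality for forms that are not smooth. Here $K$ is the canonical bundle of $S$.

\begin{lem}\label{serre}
Let $L$ be a holomorphic line bundle on $S$, and $\nu$ an integrable $L$-valued $(0,1)$-form. Suppose that $\int\nu\wedge\phi=0$ for all $\phi\in H^0(S,K\otimes L^{-1})$. Then $\nu=\db\xi$ weakly for a section $\xi$ of $L$. Locally, $\xi$ is the Cauchy transform of $\nu$ plus a holomorphic function.
\end{lem}

\begin{proof}
For smooth $\nu$ this is \cite{Ser}. In general, let $\xi_a$ be local Cauchy transforms of $\nu$ and $\chi_a$ a partition of unity. The differences $\xi_a-\xi_b$ are holomorphic, so $\nu-\db\sum\chi_a\xi_a=-\sum\xi_a\db\chi_a$ is smooth. It still annihilates every $\phi$, and the smooth case applies.
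\end{proof}

\subsection{Half-plane differentials}

We call $q$ a \emph{half-plane differential} if $S^*\setminus G$ consists of half-planes. In that case $S^*$ deformation retracts vertically onto $G$, so $G$ is connected.

\begin{defn}
A \emph{height function} for $q$ is a continuous function $u$ on $S^*$ that vanishes at the zeros of $q$, and near every other point equals $|\Im\zeta|$ for some natural coordinate $\zeta$.
\end{defn}

Such a $\zeta$ is unique up to sign and real translation.

\begin{lem}\label{height}
The differential $q$ has a height function $u$ if and only if it is a half-plane differential. In that case $u$ is the Euclidean height in each half-plane.
\end{lem}

\begin{proof}
The Euclidean height of a half-plane differential is clearly a height function. Conversely, a height function $u$ is constant on trajectories, so it vanishes on $\overline G$. Its zero set has empty interior, so Theorem \ref{traj} applies. On a component of $S^*\setminus G$ with vertical coordinate $y$, we have $u=|y-c|$ for a constant $c$, and $u$ vanishes on the boundary. This is impossible for a strip or a cylinder, whose two sides have different values of $y$. For a half-plane $\{y>0\}$ it gives $c=0$.
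\end{proof}

The next lemma is well known.

\begin{lem}\label{glue}
Let $Y$ be a connected surface without boundary, glued from finitely many closed upper half-planes along finitely many boundary intervals, with no cone angle $\pi$. Then $Y$ is conformally a punctured closed surface $S\setminus E$. If $(S,E)$ is as above, $d\zeta^2$ is a half-plane differential whose half-planes are the given ones.
\end{lem}

\begin{proof}
The differential $d\zeta^2$ is holomorphic on $Y$, with a zero of order $m-2$ at a cone point of angle $m\pi$. Each end is swept out by parallel closed polygons, the one at distance $R$ having length $O(R)$. Since $\int^\infty dR/R=\infty$, the end is conformally a punctured disk.

A zero-free holomorphic $1$-form on a punctured disk, whose metric is complete at the puncture, has a pole there \cite[Lemma 9.6]{Oss}. Applying this to $d\zeta$ on a double cover of the end shows that $d\zeta^2$ has a pole. Its order is at least three, since otherwise the area would grow at most linearly with $R$. Now apply Lemma \ref{height} to the Euclidean height.
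\end{proof}

\subsection{Local data at a pole}

At a pole of order $k+2$, put
\[
\kappa=\frac k2+1,\qquad
\delta=\begin{cases}0&k\text{ even},\\ 1/2&k\text{ odd},\end{cases}\qquad
n=\kappa+\delta .
\]
Thus $n$ is an integer, and $2\leq n\leq k+1$. Primes denote derivatives in $z$.

\begin{defn}[Local data]\label{data}
Let $\Lambda_k$ be the space of pairs $\lambda=(\theta,W)$, where $\theta\in S^1$ and
\begin{equation}\label{W}
W=-\sum_{\substack{1\leq j\leq k\\ j\equiv k\bmod2}}a_jw^{-j/2}+ir\log w,\qquad w=e^{-i\theta}z .
\end{equation}
Here $a_k>0$, the other $a_j$ are complex, $r$ is real, and $r=0$ if $k$ is odd. We use the principal branches on the positive $w$-axis. We say that $q$ has \emph{principal part} $W$ if $q-(W')^2=O(|z|^{-n})$.
\end{defn}

Counting coefficients gives $\Lambda_k\cong S^1\times\R_+\times\R^{k-1}$. A loop around the pole changes $W$ into $\pm W$ plus a real constant, so $(W')^2$ and $|\Im W|$ are single-valued. If $q$ has principal part $W$, then for a suitable branch of the root,
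\begin{equation}\label{est}
|W'|\asymp|z|^{-\kappa},\quad W=O(|z|^{1-\kappa}),\quad \sqrt q=W'\bigl(1+O(|z|^{\kappa-\delta})\bigr).
\end{equation}

\begin{lem}\label{pole}
Let $q$ be a half-plane differential and $\theta$ a horizontal direction at a pole. Then $q$ has a unique principal part $W$ with $(\theta,W)\in\Lambda_k$. Near the pole, $u=|\Im\zeta|$ for a natural coordinate $\zeta=W+\psi$, where $z^{-\delta}\psi$ is holomorphic at $0$.
\end{lem}

\begin{proof}
Near the pole, take a natural coordinate with $u=|\Im\zeta|$ and continue it around the pole. The identity persists, so $\zeta$ returns as $\pm\zeta$ plus a real constant. Integrate the expansion of $\sqrt q$ term by term. For even $k$, we get a Laurent series plus $b\log w$, and $2\pi ib$ must be real. For odd $k$, we get an odd Laurent series in $w^{1/2}$ plus a constant, which must be real and can be dropped. The leading coefficient is real because $\theta$ is horizontal, and the sign of $\zeta$ is fixed by $a_k>0$. Let $W$ be the singular part. It is unique by \eqref{est}.
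\end{proof}

With $w=\rho e^{it}$, we obtain
\begin{equation}\label{sine}
\Im\zeta=\rho^{-k/2}\bigl(a_k\sin(kt/2)+o(1)\bigr)\qquad(\rho\to0),
\end{equation}
and this may be differentiated in $t$. So $u$ has exactly $k$ zeros on each small circle, and these trace out the ends of $k$ infinite edges of $G$.

Let $H_j$ be the half-plane containing the end of the radius $t=(2j-1)\pi/k$, which we call the \emph{$j$th bisector}. In this way a counterclockwise numbering of the half-planes at a pole is the same thing as a horizontal direction $\theta$. Numbered differentials are topologized as pairs $(q,\theta)$, with one $\theta$ for each pole. Each of them has local data in $\prod_p\Lambda_{k_p}$. It also has a collapsing map $h_q$, whose target has one prong for each half-plane, and $d(h_q,O)=u$.

\subsection{Harmonic maps to graphs}

Let $Y$ be $\Sigma\setminus p$ or $\D^*$, with universal cover $\widetilde Y$ and deck group $\Gamma$. Let $T$ be the tree with one vertex $O$ and with prongs indexed by $\Gamma\times\{1,\dots,k\}$. The group $\Gamma$ permutes the prongs freely, and $T/\Gamma=X_k$.

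\begin{defn}\label{harm}
A map $h:Y\to X_k$ is \emph{harmonic} if it is covered by a continuous equivariant map $\tilde h:\widetilde Y\to T$ that pulls back germs of continuous convex functions to subharmonic germs. Its \emph{Hopf differential} is $4\langle h_z,h_z\rangle dz^2$. Spaces of maps carry the compact-open topology.
\end{defn}

\begin{lem}\label{collapse}
The collapsing map of a half-plane differential $q$ is harmonic, with Hopf differential $-q$.
\end{lem}

\begin{proof}
The lifts of the half-planes are permuted freely by the deck group, so choosing one lift of each $H_j$ defines $\tilde h_q$. The lift of $G$ is a deformation retract of the universal cover, hence a tree, and it has no vertex of valence one. The two sides of an edge lie in different lifted half-planes. Otherwise some simple closed curve would cross the tree exactly once, and would enclose a vertex of valence one.

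So away from the zeros of $q$, the map $\tilde h_q$ is locally $\Im\zeta$ followed by an isometric embedding of an interval. Convex functions therefore pull back to subharmonic ones, isolated points being removable for continuous subharmonic functions. Finally, $4(\partial_\zeta\Im\zeta)^2d\zeta^2=-q$.
\end{proof}

\section{Planar ends and model maps}

\subsection{Definitions}

\begin{defn}[Planar end]
A \emph{$k$-planar end} is a surface $P$, homeomorphic to $\overline\D\setminus0$, that is glued from $k$ closed upper half-planes along finitely many boundary intervals, with no interior cone angle $\pi$. The intervals left free make up $\partial P$. The half-planes are numbered $H_1,\dots,H_k$ counterclockwise about the puncture. We write $\PE(k)$ for the set of planar ends up to isomorphism, and $c_P:P\to X_k$ for the collapsing map.
\end{defn}

By Lemma \ref{glue}, the double of $P$ is $\C^*$ with a half-plane differential. Hence for each $\theta\in S^1$ there is a unique conformal map $\phi_\theta:P\to\overline\D\setminus0$ under which the infinite edge between $H_k$ and $H_1$ reaches $0$ in the direction $\theta$.

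\begin{defn}[Model map]
The \emph{model map} of $(P,\theta)$ is $c_P\circ\phi_\theta^{-1}:\D^*\to X_k$. The space of model maps is $\M(k)$.
\end{defn}

Model maps are harmonic, by Lemma \ref{collapse} applied to the double.

The \emph{spine} of $P$ is the union of the lines $\partial H_j$. It is a deformation retract of $P$, so it consists of the circle $\partial P$ with trees attached. It has $k$ infinite edges and no vertex of valence one. We record its edge-lengths by the familiar device of listing where consecutive branches separate.

For $j$ modulo $k$, let $\gamma_j$ be the shortest path in the spine that starts on $\partial P$ and runs out along the infinite edge between $H_j$ and $H_{j+1}$. The line $\partial H_j$ comes in along $\gamma_{j-1}$ and goes out along $\gamma_j$. If in between it follows $\partial P$ for a positive length, let $s_j$ be that length. Otherwise it turns at the point where $\gamma_{j-1}$ and $\gamma_j$ separate, at some distance $\tau_j\geq0$ from $\partial P$, and we put $s_j=-2\tau_j$. In both cases, if $x_{j-1}\in\gamma_{j-1}$ and $x_j\in\gamma_j$ lie on the infinite edges and $L_j$ is the length of $\partial H_j$ between them, then
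\begin{equation}\label{s}
s_j=L_j-\dist(x_{j-1},\partial P)-\dist(x_j,\partial P).
\end{equation}
These distances are the same in the spine as in $P$, because the vertical retraction does not increase length.

\begin{prop}\label{ends}
The map $P\mapsto s=(s_1,\dots,s_k)$ is a bijection from $\PE(k)$ to $\Omega=\{s\in\R^k:\max_js_j>0\}$, and $\Omega\cong\R^k$.
\end{prop}

\begin{proof}
The positive $s_j$ add up to the length of $\partial P$, so $s\in\Omega$. Given $s\in\Omega$, mark $k$ points on a circle with successive gaps $\max(s_j,0)$, and attach a ray at each. Whenever $s_j<0$, identify the $(j-1)$st and $j$th rays along an initial segment of length $-s_j/2$. Then insert a half-plane between each two consecutive rays. This inverts the map, because two branches of a planar tree separate at the least of the distances $\tau_j$ of the consecutive pairs between them. Finally,
\[
s\mapsto(\max_js_j,\ s_2-s_1,\dots,s_k-s_1)
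\]
is a homeomorphism from $\Omega$ to $\R_+\times\R^{k-1}$.
\end{proof}

We give $\PE(k)$ the topology of $\Omega$. Every finite edge has length $s_j$, $\tau_j$ or $\tau_j-\tau_{j'}$, so this is the usual topology in which edge-lengths vary and edges may shrink to points.

\subsection{Bounded distance and local data}

In the next lemma the two differentials may live on different surfaces. Their collapsing maps are compared by means of the coordinates $z$.

\begin{lem}\label{bounded}
Let $q_1,q_2$ be numbered half-plane differentials, each with a pole of order $k+2$ at $z=0$. Their collapsing maps $h_1,h_2$ are at bounded distance near $0$ if and only if their local data at $0$ agree.
\end{lem}

\begin{proof}
Suppose the local data agree. By Lemma \ref{pole}, $|u_1-u_2|\leq C$ on a small punctured disk $\Delta$. Take $R>C$ so large that, for each half-plane $H_j$ of $q_1$ at this pole, the connected set $H_j\cap\{u_1>R\}$ lies in $\Delta$. On this set $u_2>0$, so $h_2$ maps it into one prong. That prong is the $j$th, because the set contains the end of the $j$th bisector. So $d(h_1,h_2)\leq C$ on these sets, and $d(h_1,h_2)\leq2R+C$ on the rest of $\Delta$.

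Conversely, suppose the distance is bounded. Then $|\Im W_1|-|\Im W_2|$ is bounded. In a thin sector around a bisector of $q_1$ both terms tend to infinity, so $\Im(W_1\pm W_2)$ is bounded there for one choice of sign. A non-zero combination of negative powers of $z^{1/2}$ and a real multiple of $i\log z$ has unbounded imaginary part in every sector. Hence $(W_1')^2=(W_2')^2$, and the two differentials have the same set of bisectors. Both maps send the end of the first bisector of $q_1$ into the first prong, so $\theta_1=\theta_2$. It follows that $W_1=W_2$.
\end{proof}

\section{The convex function and its minimum}

In this section we prove Theorem \ref{var}. Fix local data $\lambda$ at the points of $E$, and put
\[
D=\sum_{p\in E}n_p\,p,\qquad V=H^0(S,K^2(D)).
\]
Let $A$ be the set of differentials with the given principal parts. Since $\deg K^2(D)>2g-2$, we have $H^1(S,K^2(D))=0$. So the polar terms of order greater than $n_p$ can be prescribed freely, and $A$ is a non-empty affine space over $V$.

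\subsection{The function}

Using a cutoff, choose a smooth vector field $v_0$ on $S^*$ such that
\[
v_0=\frac{\overline W-W}{W'}\,\partial_z
\]
near each pole. This expression is single-valued. Let $\mu=\db v_0$. Near the poles, $v_0=O(|z|)$ and $\mu=\overline{W'}/W'$, so $|\mu|=1$ there. For $q\in A$ define
\begin{equation}\label{F}
F(q)=\int_S\bigl(|q|-\Re(\mu q)\bigr).
\end{equation}
As usual, $|q|$ and $\mu q$ are regarded as area forms.

The integral converges. Indeed, near a pole $q=(W')^2(1+\eta)$ with $\eta=O(|z|^{\kappa-\delta})$, and the integrand satisfies
\begin{equation}\label{dom}
0\leq|W'|^2\bigl(|1+\eta|-\Re(1+\eta)\bigr)\leq|W'|^2|\eta|^2=O(|z|^{-2\delta}),
\end{equation}
where $2\delta\leq1$.

\begin{prop}\label{min}
The function $F$ is strictly convex and tends to $+\infty$ at infinity in $A$. Hence it has a unique minimum.
\end{prop}

\begin{proof}
The integrand is convex in $q$. If $|q_1+q_2|=|q_1|+|q_2|$ everywhere, then the meromorphic function $q_1/q_2$ is real, hence constant, and it equals $1$ at the poles. So $F$ is strictly convex. It is continuous, being finite and convex in finite dimensions.

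Suppose that $F(q+t_l\phi_l)$ is bounded above, where $t_l\to+\infty$ and $\phi_l\to\phi\neq0$ in $V$. Divide by $t_l$. The integrands are non-negative near the poles and converge uniformly elsewhere, so Fatou's lemma gives
\begin{equation}\label{rec}
\int_S\bigl(|\phi|-\Re(\mu\phi)\bigr)\leq0 .
\end{equation}
If $\phi$ has a pole of order $m\geq2$, then near it, with $z=\rho e^{it}$, the integrand is
\[
c\rho^{-m}\bigl(1-\cos((k+2-m)t+t_0)+o(1)\bigr),\qquad c>0.
\]
Since $m\leq n<k+2$, the cosine has mean zero, and the integral is $+\infty$. If $\phi$ has at most simple poles, then the $1$-form $v_0\phi$ is bounded. Stokes' theorem gives $\int\mu\phi=0$, and the integral is $\int|\phi|>0$. Both cases contradict \eqref{rec}.
\end{proof}

\subsection{The first variation}

For $q\in A$ put
\[
\nu=\bar q/|q|-\mu .
\]
This is bounded, and it is $O(|z|^{\kappa-\delta})$ at the poles by \eqref{est}. For $\phi\in V$ we have
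\[
\frac d{dt}\Big|_{t=0}F(q+t\phi)=\Re\int_S\nu\phi .
\]
Differentiation under the integral is allowed because, by convexity, the difference quotients of the integrand for $|t|\leq1$ lie between those at $t=-1$ and $t=1$, which are integrable. Since $F$ is convex and $V$ is a complex vector space, $q$ is the minimum if and only if
\begin{equation}\label{EL}
\int_S\nu\phi=0\qquad\text{for all }\phi\in V.
\end{equation}

\begin{prop}\label{key}
A differential $q\in A$ satisfies \eqref{EL} if and only if it is a half-plane differential.
\end{prop}

\begin{proof}
Assume \eqref{EL}. We construct a height function in two steps.

\emph{Step 1: a vector field.} Regard $\nu$ as a $(0,1)$-form with values in $L=K^{-1}(-D)$. In the frame $z^n\partial_z$ at a pole, its coefficient is $O(|z|^{-2\delta})$, so it is integrable. As $H^0(S,K\otimes L^{-1})=V$, Lemma \ref{serre} gives $\nu=\db\xi$.

The Cauchy transform of a bounded function is continuous, and that of a function of size $O(|z|^{-1})$ is $O(\log(1/|z|))$. So $\xi$ is a continuous vector field on $S^*$. At a pole it is $O(|z|^\kappa)$ if $k$ is even, and $O(|z|^{\kappa+1/2}\log(1/|z|))$ if $k$ is odd. In either case $\xi\sqrt q$ is bounded. The vector field $v=v_0+\xi$ is continuous on $S^*$ and satisfies $\db v=\bar q/|q|$.

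\emph{Step 2: the height function.} Let $f=v\sqrt q$. This is a continuous function on $S^*$, defined up to sign, and \emph{it vanishes at the zeros of $q$}. In a natural coordinate, $v=f\partial_\zeta$ and $\partial f/\partial\bar\zeta=1$. Hence
\[
f=\bar\zeta-\zeta+(\text{holomorphic}).
\]
In particular $|\Re f|$ is subharmonic away from the zeros of $q$. It is subharmonic at the zeros too, being non-negative and zero there. At the poles, \eqref{est} gives
\begin{equation}\label{v0}
v_0\sqrt q=\overline W-W+O(|z|^{1-\delta}).
\end{equation}
Since $\overline W-W$ is imaginary and $\xi\sqrt q$ is bounded, $|\Re f|$ is bounded. It is therefore constant, and the constant is $0$ because $q$ has a zero.

The holomorphic term in $f$ now has real part zero, so it is a constant $2ic$ with $c$ real. Thus $\frac12|f|=|\Im\zeta-c|$ locally, and $\frac12|f|$ is a height function. By Lemma \ref{height}, $q$ is a half-plane differential.

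Conversely, let $q$ have a height function $u=|\Im\zeta|$. The vector field $v=(\bar\zeta-\zeta)\partial_\zeta$ does not depend on the choice of $\zeta$. It is smooth away from the zeros of $q$, and $\db v=\bar q/|q|$. It is bounded near a zero, since $|v|=2u/|q|^{1/2}$ and $u$ is at most the flat distance to that zero. At a pole, Lemma \ref{pole} and \eqref{v0} give
\[
(v-v_0)\sqrt q=\bar\psi-\psi+O(|z|^{1-\delta})=O(|z|^\delta),
\]
so $v-v_0=O(|z|^n)$. Hence for $\phi\in V$ the $1$-form $(v-v_0)\phi$ is bounded, and smooth outside a finite set. Its exterior derivative is a constant multiple of $\nu\phi$, and Stokes' theorem gives \eqref{EL}.
\end{proof}

Propositions \ref{min} and \ref{key} show that $A$ contains exactly one half-plane differential. We call it $q_\lambda$, and number its half-planes by the angles in $\lambda$.

\subsection{Continuity}

The next proposition completes the proof of Theorem \ref{var}.

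\begin{prop}\label{cont}
The map $\lambda\mapsto q_\lambda$ is a homeomorphism from $\prod_p\Lambda_{k_p}$ onto the space of numbered half-plane differentials.
\end{prop}

\begin{proof}
It is a bijection by Lemma \ref{pole} and what we have just proved. Its inverse reads off coefficients of $\sqrt q$, and so is continuous.

Let $\lambda_l\to\lambda$. Choose base points $b_l\to b$ in the corresponding affine spaces, depending linearly on the prescribed polar terms, and use the same cutoff for all large $l$. The bound \eqref{dom} is uniform in $l$, so $F_l(b_l+\phi)\to F(b+\phi)$ for each $\phi\in V$. Pointwise convergence of finite convex functions is locally uniform \cite[Theorem 10.8]{Roc}. On any sphere centered at its minimum, the limit function is strictly larger than at the center. The same then holds for large $l$, and by convexity the minimum of the $l$th function lies inside the sphere.
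\end{proof}

\begin{lem}\label{maps}
Let $q_l$ and $q$ be numbered half-plane differentials, with collapsing maps $h_l$ and $h$.
\begin{enumerate}
\item If $(q_l,\theta_l)\to(q,\theta)$, then $h_l\to h$ locally uniformly on $S^*$, and \eqref{sine} holds uniformly in $l$.
\item If $h_l\to h$ locally uniformly on a punctured neighborhood of a pole, then $q_l\to q$, and $\theta_l\to\theta$ at that pole.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $h_l$ is $1$-Lipschitz for the flat metric of $q_l$, and it sends the zeros of $q_l$ to $O$. These zeros converge to those of $q$. By Arzel\`a--Ascoli, every subsequence has a further subsequence with a limit $h_\infty$. Along it, the natural coordinates with $u_l=|\Im\zeta_l|$ converge locally, once signs and real constants are adjusted. Hence $d(h_\infty,O)$ is a height function for $q$, and it equals $u$ by Lemma \ref{height}. So $h_\infty$ maps each half-plane of $q$ into a single prong, by its height.

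The terms $\psi_l=\zeta_l-W_l$ of Lemma \ref{pole} are uniformly bounded on a small circle, and hence inside it. So \eqref{sine} is uniform. Therefore, for a fixed small $\rho$, the point at radius $\rho$ on the $j$th bisector lies in the $j$th half-plane, for $q$ and for all $q_l$ with $l$ large. Thus $h_\infty=h$.

(2) On a small disk where $u>0$, the functions $u_l$ are eventually positive and harmonic, and they converge to $u$. So $q_l=-4(\partial u_l)^2\to q$ on that disk. The differentials lie in a finite-dimensional space, so $q_l\to q$. By (1), any limit of the numberings gives the same collapsing map near the pole as $\theta$ does, and so equals $\theta$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We apply \S4 first to the sphere with two poles, and then to $(\Sigma,p)$.

\subsection{The model maps}

\begin{prop}\label{models}
Taking local data is a homeomorphism $\M(k)\to\Lambda_k$. The map that sends $(P,\theta)$ to its model map is a homeomorphism $\PE(k)\times S^1\to\M(k)$.
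\end{prop}

\begin{proof}
Let $\sigma(z)=1/\bar z$. Given $\lambda\in\Lambda_k$, prescribe $\lambda$ at $0$ and its mirror image at $\infty$. In the coordinate $1/z$, the mirror image is \eqref{W} with parameters $-\theta$, $\bar a_j$ and $-r$. Let $q$ be the half-plane differential on the sphere with these data. By uniqueness, $\overline{\sigma^*q}=q$.

The reflection $\sigma$ exchanges the half-planes at $0$ with those at $\infty$, so no half-plane meets its fixed circle. Hence $\overline\D\setminus0$ is glued from the $k$ half-planes at $0$. It is a planar end $P_\lambda$, uniformized at the angle $\theta$. Let $m_\lambda$ be its model map, which is the restriction of $h_q$.

Conversely, the double of any uniformized planar end is a symmetric half-plane differential, and by uniqueness it arises in this way from its local data. So $\lambda\mapsto(P_\lambda,\theta)$ is a bijection from $\Lambda_k$ to $\PE(k)\times S^1$. The map $\lambda\mapsto m_\lambda$ is injective by Lemma \ref{bounded}. It is a homeomorphism onto $\M(k)$ by Proposition \ref{cont} and Lemma \ref{maps}.

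It remains to see that the coordinates $s_j$ of $P_\lambda$ are continuous in $\lambda$. Since \eqref{sine} is locally uniform in $\lambda$, the infinite edges cross a fixed small circle $|z|=\rho$ at points $x_j$ that vary continuously. In \eqref{s} we have $L_j=|\int\sqrt q\,|$, the integral being taken along the arc of this circle from $x_{j-1}$ to $x_j$. This is continuous in $\lambda$. So are the two flat distances in \eqref{s}. Indeed, if $q_l\to q$, then $|q_l|/|q|\to1$ uniformly outside any small disks about the zeros of $q$, and these finitely many disks have small diameter in all the metrics.

Thus $\lambda\mapsto(s,\theta)$ is a continuous bijection $\Lambda_k\to\Omega\times S^1$ between manifolds of dimension $k+1$. By invariance of domain it is a homeomorphism.
\end{proof}

With Proposition \ref{ends}, this proves the assertions of Theorem \ref{main} about $\PE(k)$ and $\M(k)$. From now on $S=\Sigma$, $E=\{p\}$, and $z$ is the coordinate of $U$.

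\subsection{Complex-analytic $\leftrightarrow$ Synthetic-geometric}

A half-plane differential presents $\Sigma\setminus p$ as a gluing of $k$ half-planes. Lemma \ref{glue} gives the inverse construction, and the pole has order $k+2$ by Theorem \ref{traj}. We give $\mathcal P_k(\Sigma,p)$ the topology of locally uniform convergence of the metrics, together with convergence of the angle that records the numbering. The bijection $\HP_k(\Sigma,p)\to\mathcal P_k(\Sigma,p)$ is then continuous.

For the inverse, we show that $|q_l|\to|q|$ already implies $q_l\to q$. The $q_l$ are bounded in a finite-dimensional space, and any limit point has the form $c^2q$ with $|c|=1$. The local data converge along a subsequence, so $c^2q$ is a half-plane differential by Proposition \ref{cont}. The critical graph of $q$ is not contractible, so it has a finite edge. Along this edge, parametrized by arclength $x$, the height function of $c^2q$ has the form $|x\Im c+\text{const}|$, and it vanishes at both ends. Hence $\Im c=0$ and $c^2=1$.

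\subsection{Synthetic-geometric $\to$ Geometric-analytic}

Let $q=q_\lambda$ be a point of $\HP_k(\Sigma,p)$. Its collapsing map $h_q$ is harmonic by Lemma \ref{collapse}. By Lemma \ref{bounded}, it is at bounded distance from $m_\lambda$ and from no other model map. (Both maps are bounded on the part of $U$ outside any neighborhood of $p$.) Thus $h_q\in\mathcal H_k(\Sigma,p)$, and
\[
\Psi_U(q_\lambda)=m_\lambda .
\]
By Propositions \ref{cont} and \ref{models}, $\Psi_U$ is a homeomorphism. By Lemma \ref{maps}, $q\mapsto h_q$ is a homeomorphism onto its image.

\subsection{Geometric-analytic $\to$ Complex-analytic}\label{unique}

It remains to show that this image is all of $\mathcal H_k(\Sigma,p)$. The inverse map is then minus the Hopf differential, by Lemma \ref{collapse}, with the half-planes numbered by the prongs.

Let $h$ be harmonic and at bounded distance from $m_\lambda$, and put $q=q_\lambda$. Then $d(h,h_q)\leq C$ on $\Sigma\setminus p$ for some $C$. We claim that $h=h_q$.

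Fix $R>C$ and a lift $\widetilde H_j$ of each half-plane. The map $\tilde h$ sends the part of $\widetilde H_j$ above height $R$ into a single prong of $T$, lying over the $j$th prong of $X_k$. Choose the equivariant lift $\tilde h_q$ that sends $\widetilde H_j$ to this same prong. The function $\varrho=d(\tilde h,\tilde h_q)$ is then $\Gamma$-invariant and at most $2R+C$.

It is also subharmonic. This only needs checking at a point where $\varrho>0$. Call the two lifts $f_1$ and $f_2$, where $f_1$ is at least as far from $O$ as $f_2$ at this point. Then $f_1$ takes its value in an open prong $e$. Let $b:T\to\R$ equal $d(\cdot,O)$ on $e$ and $-d(\cdot,O)$ elsewhere. Near the point,
\[
\varrho=b\circ f_1-b\circ f_2 .
\]
The first term is harmonic because $b$ is affine on $e$, and $-b\circ f_2$ is subharmonic because $-b$ is convex.

So $\varrho$ descends to a bounded subharmonic function on $\Sigma\setminus p$, and is a constant $c$. The lifted critical graph is connected and $\Gamma$-invariant, and $\tilde h$ maps it into the discrete set of points at distance $c$ from $O$. Its image is therefore a single point fixed by $\Gamma$. The only such point is $O$, so $c=0$ and $h=h_q$. This completes the proof of Theorem \ref{main}. \qed

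\subsection{Forgetting the numbering}\label{forget}

All our maps commute with cyclic renumbering, which acts on the parameters by
\[
(s_1,\dots,s_k,\theta)\mapsto(s_2,\dots,s_k,s_1,\theta+2\pi/k).
\]
So the unnumbered versions of the three spaces are homeomorphic too. They are parametrized bijectively by $\PE(k)\times[0,2\pi/k)$, as in \cite{GW1}, and topologically they are the mapping torus of the cyclic shift of $\Omega$. This shift fixes $\max_js_j$, and acts linearly on $\R^k/\R(1,\dots,1)$ with determinant $(-1)^{k-1}$. The mapping torus is therefore $\R^k\times S^1$ for odd $k$, and the non-orientable $\R^k$-bundle over $S^1$ for even $k$.

\end{document}
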